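# Matter-stability bounds on neutrino quantum decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for quantum decoherence in neutrino oscillations describe the environment with a Lindblad equation. We show that the same equation, once weak interactions are included, makes the free proton decay through $p\to n\,e^+\nu$, with the missing energy supplied by the environment. The rate is bounded from below by the damping parameters $\Gamma_{ij}$ measured in oscillations. For $\Gamma_{ij}=\Gamma\,(E/\mathrm{GeV})^n$, published Super-Kamiokande data give $\Gamma<1.1\times10^{-47}$, $4.4\times10^{-44}$ and $9.1\times10^{-41}$ GeV for $n=-2,\,0,\,2$ at 90% confidence level. The gain over the best JUNO and IceCube limits is 19–21 orders of magnitude for $n\le0$, 14 for $n=1$ and almost 7 for $n=2$. We also bound each $\Gamma_{ij}$ with the other two left free, and we constrain the antineutrino parameters with gallium data. The proton limits require the environment to be memoryless down to $10^{-23}$ s, as expected for Planck-scale fluctuations. They do not apply to slow or cold environments.

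## I. Introduction

Neutrino oscillations preserve quantum phases over thousands of kilometers, which makes them sensitive to very weak couplings to an environment. Such couplings are usually described in the open quantum system framework [1–3], where the interference of the mass eigenstates $i$ and $j$ is damped by a factor $e^{-\Gamma_{ij}L}$. The most common motivation is the fluctuation of space-time at the Planck scale, for instance through virtual black holes [4].

De Romeri, Giunti, Stuttard and Ternes [5] constrained $\Gamma_{ij}\propto E^n$, for $n=-2,\dots,2$, with reactor and accelerator data. Their strongest limit is $7.8\times10^{-27}$ GeV, for $n=-2$. Beccaria and Ternes [6] have since lowered it to $3.75\times10^{-27}$ GeV with 207 days of JUNO data. Atmospheric neutrinos were analyzed in Refs. [7,8] and by the IceCube collaboration [9,10], which holds the best limits for $n\ge0$. Under different assumptions about propagation in the Sun, solar data give stronger limits for $n\le0$ [11]. All these analyses look for a change in the flavor of neutrinos in flight.

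In this work we use the virtual neutrinos present in ordinary matter. A proton has a small $n\,e^+\nu$ component. A dissipator that distinguishes the neutrino mass eigenstates also acts on this component and turns it into real particles. The signature is a positron followed by a neutron capture, which detectors with $10^{33}$ free protons already search for with almost no background.

The general mechanism is known. Markovian decoherence tends to violate energy conservation [12], and collapse models are constrained by the resulting excitation and radiation of matter [13–15]. Transitions induced by dephasing are familiar from the anti-Zeno effect [16], and the channel $p\to n\,e^+\nu$ has been studied for accelerated protons [17]. To our knowledge, the mechanism has not been used to constrain neutrino decoherence. Our contribution is an inequality between the decay rate and the parameters $\Gamma_{ij}$, together with the limits that follow from it.

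Section II states our assumptions and derives the rate. Section III describes the data, Section IV presents the limits, and Section V concludes.

## II. Theoretical framework

We consider the Lindblad equation [3]

$$
\dot\rho=-i[H,\rho]+\sum_a\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big),\qquad H=H_0+H_W, \tag{1}
$$

where $H_W$ is the weak interaction and $H_0$ contains everything else. We make two assumptions.

1. **The environment couples only to neutrinos, and to each neutrino separately.** With $a_i(\mathbf k)$ the annihilation operator of the mass eigenstate $i$ and $E=|\mathbf k|$,
$$
L_a=\int\!\frac{d^3k}{(2\pi)^3}\sum_{ij}a_i^\dagger(\mathbf k)\,[O_a(E)]_{ij}\,a_j(\mathbf k)+\text{antineutrino term}. \tag{2}
$$
The $3\times3$ matrices $O_a(E)$ are arbitrary.

2. **The environment has no memory on nuclear time scales.** That is, Eq. (1) remains valid for frequencies up to about 60 MeV, or times down to $10^{-23}$ s.

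For a single free neutrino, Eq. (1) reduces to the master equation of Ref. [5], with the dissipator $\mathcal D$ built from the $O_a$. The second assumption goes beyond what an oscillation analysis needs. It is the natural one when the environment consists of black holes that form and evaporate in a Planck time, which is the picture adopted in Refs. [9,10]. We relax it in Section II C.

Ref. [5] imposes energy conservation by requiring that the $O_a$ commute with the Hamiltonian of the propagating neutrino. This does not make $L_a$ commute with $H_W$, which creates neutrinos. The effect we study comes from this commutator.

### A. Phenomenological models

In the models of Ref. [5] the $O_a$ are Hermitian and diagonal in the mass basis. Let $\boldsymbol\ell_i$ be the real vector with components $[O_a]_{ii}$. Then [7]

$$
\mathcal D[\rho]_{ij}=-\Gamma_{ij}\rho_{ij},\qquad \Gamma_{ij}=\tfrac12|\boldsymbol\ell_i-\boldsymbol\ell_j|^2 . \tag{3}
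$$

The energy dependence is parameterized as

$$
\Gamma_{ij}(E)=\Gamma_{ij}(E_0)\,(E/E_0)^n,\qquad E_0=1\ \mathrm{GeV}. \tag{4}
$$

Model A has $\Gamma_{21}=\Gamma_{31}=\Gamma_{32}$, and coincides with the phase perturbation model of IceCube. In Models B, C and D two rates are equal and the third ($\Gamma_{32}$, $\Gamma_{31}$ and $\Gamma_{21}$, respectively) vanishes. Models E, F and G have a single nonzero rate. They cannot arise from Eq. (3), because two vanishing rates force $\boldsymbol\ell_1=\boldsymbol\ell_2=\boldsymbol\ell_3$. In their place we bound each $\Gamma_{ij}$ with the other two left free.

The decay rate will depend on the matrix $K(E)=\sum_aO_a^\dagger O_a$. Oscillations do not determine $K$, since a common shift of the $\boldsymbol\ell_i$ leaves Eq. (3) unchanged. They do determine a lower bound on it. Define

$$
\kappa_e(E)=-\langle\nu_e|\,\mathcal D\big[|\nu_e\rangle\langle\nu_e|\big]\,|\nu_e\rangle , \tag{5}
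$$

the initial rate at which the dissipator changes the flavor of a $\nu_e$. For any $O_a$,

$$
K_e\equiv\langle\nu_e|K|\nu_e\rangle=\kappa_e+\sum_a|\langle\nu_e|O_a|\nu_e\rangle|^2\ \ge\ \kappa_e . \tag{6}
$$

No choice of the unobservable shift can therefore cancel the effect.

Let $w_i=|U_{ei}|^2$. With $\sin^2\theta_{12}=0.3036$ and $\sin^2\theta_{13}=0.022$ [18], we have $w=(0.681,\,0.297,\,0.022)$, and Eq. (3) gives

$$
\kappa_e=2\sum_{i>j}w_iw_j\Gamma_{ij}=0.4045\,\Gamma_{21}+0.0300\,\Gamma_{31}+0.0131\,\Gamma_{32}. \tag{7}
$$

To isolate one rate, write $\kappa_e=\sum_kw_k|\boldsymbol\ell_k-\bar{\boldsymbol\ell}|^2$ with $\bar{\boldsymbol\ell}=\sum_kw_k\boldsymbol\ell_k$. Keeping two terms of the sum and minimizing over $\bar{\boldsymbol\ell}$, we find

$$
\kappa_e\ \ge\ \frac{w_iw_j}{w_i+w_j}\,|\boldsymbol\ell_i-\boldsymbol\ell_j|^2=\frac{2w_iw_j}{w_i+w_j}\,\Gamma_{ij}. \tag{8}
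$$

The coefficients are $0.414$, $0.0426$ and $0.0410$ for $ij=21$, $31$ and $32$.

### B. Proton decay and decoherence

Let $|p\rangle$ be a proton at rest. Let $f$ label the momenta and spins of a neutron, a positron of energy $E_e$ and a neutrino of energy $E$. The weak interaction connects $|p\rangle$ to $|f\rangle\otimes|\nu_e\rangle$ with amplitude $\mathcal M$. Neglecting neutrino masses and nucleon recoil, the energy of this state exceeds that of the proton by

$$
\omega=E+\varepsilon,\qquad \varepsilon=E_e+m_n-m_p . \tag{9}
$$

We solve Eq. (1) to order $G_F^2$ and to all orders in the dissipator. We keep only connected processes, since those that occur with or without the proton do not contribute to its decay at this order.

Let $|c\rangle=\langle f|\rho|p\rangle$, which is a vector in flavor space. Let $N$ be the population of $f$, summed over flavors. Because $L_a|p\rangle=0$, the dissipator acts on $|c\rangle$ as $-K/2$. It does not change $N$, because it preserves the trace over flavor. Setting $\langle p|\rho|p\rangle=1$ at this order, we obtain

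$$
\frac{d|c\rangle}{dt}=-Z|c\rangle-i\mathcal M|\nu_e\rangle,\qquad
\frac{dN}{dt}=-2\,\mathrm{Im}\big(\mathcal M^*\langle\nu_e|c\rangle\big), \tag{10}
$$

where $Z=i\omega+K/2$.

A physical proton has $|c(0)\rangle=-(\mathcal M/\omega)|\nu_e\rangle$ and $N(0)=|\mathcal M|^2/\omega^2$. These values describe its virtual cloud and are stationary if $K=0$. For $K\neq0$ the solution is

$$
|c(t)\rangle=-i\mathcal M Z^{-1}|\nu_e\rangle-\frac{\mathcal M}{2\omega}\,e^{-Zt}KZ^{-1}|\nu_e\rangle . \tag{11}
$$

Integrating the second of Eqs. (10) gives

$$
N(t)-N(0)=t\,|\mathcal M|^2\,\langle\nu_e|\frac{K}{\omega^2+K^2/4}|\nu_e\rangle+r(t),\qquad
|r(t)|\le\frac{2|\mathcal M|^2\|K\|}{\omega^3}. \tag{12}
$$

The bound on $r$ follows from $\|Z^{-1}\|\le1/\omega$ and $\|e^{-Zt}\|\le1$. The term linear in $t$ counts real decays. We can take $\|K\|\ll\omega$, since rates of order MeV would erase the endpoints of all $\beta$ spectra. The decay rate into $f$ is then

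$$
R_f=|\mathcal M|^2\,K_e(E)/\omega^2 . \tag{13}
$$

Summed over final spins and averaged over the proton spin and the lepton directions, $|\mathcal M|^2$ takes the value familiar from neutron decay, $G^2(1+3g_A^2)$, with $G=G_F\cos\theta_C$. The phase space is $d^3p_e\,d^3k/(2\pi)^6$, so that

$$
\frac{dR}{dE_e\,dE}=\frac{G^2(1+3g_A^2)}{4\pi^4}\;p_eE_e\,\frac{E^2K_e(E)}{(E+\varepsilon)^2}. \tag{14}
$$

The inverse beta decay cross section at zeroth order in recoil is $\sigma_0(\varepsilon)=G^2(1+3g_A^2)\,p_eE_e/\pi$, where $\varepsilon$ is the antineutrino energy [19]. Integrating Eq. (14) over $E$ and using Eq. (6), we arrive at our central result:

$$
\boxed{\ \frac{dR}{d\varepsilon}\ \ge\ \sigma_0(\varepsilon)\,\Phi(\varepsilon),\qquad
\Phi(\varepsilon)=\frac1{4\pi^3}\int_{E_1}^{E_2}dE\,\frac{E^2\,\kappa_e(E)}{(E+\varepsilon)^2}\ } \tag{15}
$$

Decoherence thus produces at least as many positron–neutron events as an isotropic $\bar\nu_e$ flux $\Phi(\varepsilon)$. The integrand is nonnegative, so the inequality holds for any window $[E_1,E_2]$, and we need not know the dissipator outside it. Note also that $\Phi$ decreases with $\varepsilon$.

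Using $1\ \mathrm{MeV}^3=3.902\times10^{42}\ \mathrm{cm^{-2}s^{-1}}$, and with $E$ and $\varepsilon$ in MeV,

$$
\Phi(\varepsilon)=3.146\times10^{43}\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}\int_{E_1}^{E_2}dE\,\frac{E^2}{(E+\varepsilon)^2}\,\frac{\kappa_e(E)}{\mathrm{GeV}}. \tag{16}
$$

The same derivation applies to a stable nucleus, $(A,Z)\to(A,Z+1)\,e^-\bar\nu$. In the allowed approximation, the nuclear matrix element and the Coulomb factor are those of $\nu_e$ capture. Eq. (15) therefore holds with $\sigma_0$ replaced by the capture cross section, and with $\kappa_e$ evaluated for antineutrinos.

### C. Finite correlation time

For Hermitian $O_a$, Eq. (1) is the average of the evolution generated by $H+\sum_a\xi_a(t)L_a$ over Gaussian white noise $\xi_a$. Consider instead a stationary noise with spectrum

$$
\int dt\,e^{i\omega t}\langle\xi_a(t)\xi_b(0)\rangle=\delta_{ab}\,s(\omega),\qquad s(0)=1 . \tag{17}
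$$

Over baselines longer than the correlation time, the oscillation damping is still given by Eq. (3).

For the decay we use the eigenstates of the full $H$. To first order in $G_F$, the matrix element of $L_a$ between the physical proton and the state $f$ with neutrino $\nu_j$ is $-(\mathcal M/\omega)\langle\nu_j|O_a|\nu_e\rangle$. Perturbation theory in $\xi_a$ then gives

$$
R_f=s(\omega)\,|\mathcal M|^2K_e/\omega^2 . \tag{18}
$$

For $s=1$ this is a second derivation of Eq. (13). As in the emission of photons in collapse models [20], the noise enters at the frequency of the transition. Each limit below remains valid for colored noise if it is divided by the minimum of $s(\omega)$ over the frequencies used.

## III. Experiments included in the analysis

### A. Super-Kamiokande

We use the search for astrophysical $\bar\nu_e$ with gadolinium-loaded water [21], which has an exposure of $22.5\times552$ kton·days. In its highest bin, $25.3<\varepsilon<31.3$ MeV, one event was observed and $0.98\pm0.41$ were expected. The observed and expected 90% C.L. limits on the flux are both $0.33\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}$.

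We choose the window $2\le E\le30$ MeV, so that $\omega\le61.3$ MeV. The neutron momentum is then at most 60 MeV, which is the same range as for inverse beta decay in this bin. The published selection therefore applies to our signal. We weaken the published limit in two steps.

First, the background in Ref. [21] is normalized in a sideband where our signal would also appear, so we subtract no background. One observed event implies a Poisson mean below $3.89$ at 90% C.L. The published limit corresponds to at least one signal event (the Poisson value with background subtraction is $2.9$). The flux is thus below $3.89\times0.33=1.29\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}$. The collaboration uses the cross section of Ref. [22], which is about 20% smaller than $\sigma_0$ in this bin, so this conversion is conservative for Eq. (15).

Second, we allow for corrections to Eq. (14). The largest is weak magnetism, whose amplitude relative to the axial term is at most $4.71\times60\ \mathrm{MeV}/(2m_pg_A)\simeq0.12$. The recoil energy, form factors, radiative corrections and mixing parameters each matter at the level of a few percent. So does the difference between the vacuum and matter eigenstates in water at these energies. We cover all of these with a factor of $1.5$.

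Since $\Phi$ is smallest at the upper edge of the bin, we obtain

$$
\Phi(31.3\ \mathrm{MeV})<2\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}. \tag{19}
$$

### B. Gallium experiments: SAGE, GALLEX and GNO

The combined production rate of $^{71}$Ge is $(66.1\pm3.1)\times10^{-36}\ \mathrm{s^{-1}}$ per $^{71}$Ga atom [23]. We do not subtract solar neutrinos, and require only that the rate of $^{71}\mathrm{Ga}\to{}^{71}\mathrm{Ge}\,e^-\bar\nu$ be below $7.1\times10^{-35}\ \mathrm{s^{-1}}$.

The capture cross section $\sigma$ increases with energy. For any interval $[\varepsilon_1,\varepsilon_2]$, Eq. (15) therefore implies

$$
\Phi(\varepsilon_2)<\frac{1.5\times7.1\times10^{-35}\ \mathrm{s^{-1}}}{\sigma(\varepsilon_1)\,(\varepsilon_2-\varepsilon_1)}, \tag{20}
$$

where we keep the same allowance of $1.5$. We take the lower values in Table VI of Ref. [23]: $\sigma(0.24\ \mathrm{MeV})=1.28\times10^{-45}\ \mathrm{cm^2}$ and $\sigma(1.4\ \mathrm{MeV})=1.78\times10^{-44}\ \mathrm{cm^2}$.

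## IV. Results

We begin with Super-Kamiokande. Inserting Eq. (4) into Eqs. (16) and (19) gives

$$
\kappa_e(E_0)<6.36\times10^{-44}\ \mathrm{GeV}\times\frac{10^{3n}}{J_n},\qquad
J_n=\int_2^{30}\frac{E^{2+n}\,dE}{(E+31.3)^2}. \tag{21}
$$

The integrals are elementary. For $n=-2,-1,0,1,2$ they equal $0.01372$, $0.1809$, $3.238$, $68.07$ and $1564$. Eqs. (7) and (8) convert these values into the limits of Table I. As in Ref. [5], we take the same rates for neutrinos and antineutrinos.

| | $n=-2$ | $n=-1$ | $n=0$ | $n=+1$ | $n=+2$ |
|---|---|---|---|---|---|
| $\kappa_e$, any $O_a$ | $4.7\times10^{-48}$ | $3.6\times10^{-46}$ | $2.0\times10^{-44}$ | $9.4\times10^{-43}$ | $4.1\times10^{-41}$ |
| Model A | $1.1\times10^{-47}$ | $7.9\times10^{-46}$ | $4.4\times10^{-44}$ | $2.1\times10^{-42}$ | $9.1\times10^{-41}$ |
| Model B | $1.1\times10^{-47}$ | $8.1\times10^{-46}$ | $4.6\times10^{-44}$ | $2.2\times10^{-42}$ | $9.4\times10^{-41}$ |
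| Model C | $1.2\times10^{-47}$ | $8.5\times10^{-46}$ | $4.8\times10^{-44}$ | $2.3\times10^{-42}$ | $9.8\times10^{-41}$ |
| Model D | $1.1\times10^{-46}$ | $8.2\times10^{-45}$ | $4.6\times10^{-43}$ | $2.2\times10^{-41}$ | $9.5\times10^{-40}$ |
| $\Gamma_{21}$, others free | $1.2\times10^{-47}$ | $8.5\times10^{-46}$ | $4.8\times10^{-44}$ | $2.3\times10^{-42}$ | $9.9\times10^{-41}$ |
| $\Gamma_{31}$, others free | $1.1\times10^{-46}$ | $8.3\times10^{-45}$ | $4.7\times10^{-43}$ | $2.2\times10^{-41}$ | $9.6\times10^{-40}$ |
| $\Gamma_{32}$, others free | $1.2\times10^{-46}$ | $8.6\times10^{-45}$ | $4.8\times10^{-43}$ | $2.3\times10^{-41}$ | $1.0\times10^{-39}$ |

*Table I. Upper limits at 90% C.L., in GeV at $E_0=1$ GeV, under the assumptions of Section II. Entries are rounded up.*

Table II compares these results with the oscillation limits. The IceCube values for $n=1$ and $n=2$ are $4.80\times10^{-16}$ eV and $7.26\times10^{-19}$ eV at 1 TeV [10], which we have rescaled to 1 GeV.

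| | $n=-2$ | $n=-1$ | $n=0$ | $n=+1$ | $n=+2$ |
|---|---|---|---|---|---|
| Ref. [5], Model A | $7.8\times10^{-27}$ | $1.8\times10^{-24}$ | $5.1\times10^{-24}$ | $3.0\times10^{-25}$ | $1.3\times10^{-26}$ |
| Best terrestrial limit | $3.75\times10^{-27}$ | $1.10\times10^{-24}$ | $1.2\times10^{-24}$ | $4.8\times10^{-28}$ | $7.3\times10^{-34}$ |
| Experiment, model | JUNO, B [6] | JUNO, B [6] | IceCube, A [9] | IceCube, A [10] | IceCube, A [10] |
| Improvement, same model | $3\times10^{20}$ | $1\times10^{21}$ | $3\times10^{19}$ | $2\times10^{14}$ | $8\times10^{6}$ |

*Table II. Previous 90% C.L. limits, in GeV at $E_0=1$ GeV, and the factor by which Table I improves on the best of them.*

The solar limits of Ref. [11] are about $8\times10^{-29}$, $8\times10^{-27}$ and $7\times10^{-25}$ GeV at 95% C.L. for $n=-2,-1,0$. Our Model A limits are roughly 19 orders of magnitude below these as well. To illustrate the size of the effect, Model A with $n=0$ at the IceCube limit would mimic a flux of $5\times10^{19}\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}$, to be compared with Eq. (19).

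The first row of Table I also covers dissipators with relaxation. The state selection model of Refs. [4,9,10], for example, has $\kappa_e=2\Gamma/3$, so its limits are $1.5$ times that row.

The advantage of our method shrinks as $n$ grows, because IceCube uses much higher energies. For $n=3$ we have $J_3=3.79\times10^4$, and the Model A limit is $3.8\times10^{-39}$ GeV. This is only slightly below the IceCube value of $6.4\times10^{-39}$ GeV [10].

We now turn to gallium, which tests antineutrinos and lower frequencies. Let $\langle\kappa_e\rangle$ be the average over $[E_1,E_2]$ with weight $E^2/(E+\varepsilon_2)^2$. Eqs. (16) and (20) give the limits in Table III, which assume no power law.

| $[E_1,E_2]$ | $[\varepsilon_1,\varepsilon_2]$ | Largest $\omega$ | Integral of the weight | Limit on $\langle\kappa_e\rangle$ |
|---|---|---|---|---|
| $[2,\,8]$ | $[1.4,\,2.0]$ | $10$ | $2.93$ | $1.1\times10^{-34}$ GeV |
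| $[0.1,\,0.5]$ | $[0.24,\,0.50]$ | $1$ | $0.0558$ | $1.9\times10^{-31}$ GeV |

*Table III. Gallium limits at 90% C.L. for antineutrinos. The first four columns are in MeV.*

The first row refers to the same particles and energies as a reactor experiment. The JUNO limit for $n=0$, $\Gamma<2.87\times10^{-22}$ GeV in Model B [6], corresponds to $\kappa_e<1.2\times10^{-22}$ GeV. Gallium improves on it by twelve orders of magnitude, with no extrapolation in energy.

The second row needs a noise spectrum that is flat only up to 1 MeV. If the power law extends down to this window, it gives Model A limits of $4.3\times10^{-31}$, $2.2\times10^{-34}$ and $1.1\times10^{-37}$ GeV for $n=0,-1,-2$. These are at least six orders of magnitude below all the previous limits quoted above.

Finally, consider an exponential correlation with time constant $\tau$, for which $s(\omega)=1/(1+\omega^2\tau^2)$. By Eq. (18), the entries of Table I are multiplied by at most $1+(\omega_{\max}\tau)^2$, with $1/\omega_{\max}=1.07\times10^{-23}$ s. They remain stronger than the oscillation limits for $\tau\lesssim10^{-14}$ s if $n\le0$, for $\tau\lesssim10^{-16}$ s if $n=1$, and for $\tau\lesssim10^{-20}$ s if $n=2$.

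## V. Conclusions

We have shown that a memoryless environment coupled to neutrinos cannot damp their oscillations without also destabilizing matter. The decay rate obeys Eq. (15) for any choice of the matrices $O_a$, and the bound involves only a quantity that oscillation experiments measure. For such environments, existing Super-Kamiokande data improve the limits of Ref. [5] by 14 orders of magnitude or more. They improve the best current limits by factors between $8\times10^6$ and $10^{21}$ for $-2\le n\le2$. We have not optimized the decay channel or the energy window, so stronger limits are probably within reach.

The improvement depends on the two assumptions of Section II. It does not extend to environments that cannot supply energies of order MeV, such as cold media, ultralight background fields or fluctuations of the matter density. Nor does it extend to models whose Lindblad operator is the total energy of all particles [24], which commutes with the full Hamiltonian. For these cases the oscillation limits remain the relevant ones.

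It follows that a damping signal at JUNO, DUNE or IceCube, with one of the power laws in Table I, could not be attributed to Planck-time fluctuations that couple to neutrinos as in Eq. (2).

## References

[1] F. Benatti and R. Floreanini, JHEP **02** (2000) 032.

[2] E. Lisi, A. Marrone and D. Montanino, Phys. Rev. Lett. **85** (2000) 1166.

[3] G. Lindblad, Commun. Math. Phys. **48** (1976) 119; V. Gorini, A. Kossakowski and E. C. G. Sudarshan, J. Math. Phys. **17** (1976) 821.

[4] T. Stuttard and M. Jensen, Phys. Rev. D **102** (2020) 115003.

[5] V. De Romeri, C. Giunti, T. Stuttard and C. A. Ternes, JHEP **09** (2023) 097, arXiv:2306.14699.

[6] M. Beccaria and C. A. Ternes, arXiv:2606.13362.

[7] P. Coloma, J. Lopez-Pavon, I. Martinez-Soler and H. Nunokawa, Eur. Phys. J. C **78** (2018) 614.

[8] KM3NeT Collaboration, JCAP **03** (2025) 039, arXiv:2410.01388.

[9] IceCube Collaboration, Nature Phys. **20** (2024) 913, arXiv:2308.00105.

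[10] IceCube Collaboration, arXiv:2610.14144.

[11] G. L. Fogli, E. Lisi, A. Marrone, D. Montanino and A. Palazzo, Phys. Rev. D **76** (2007) 033006.

[12] T. Banks, L. Susskind and M. E. Peskin, Nucl. Phys. B **244** (1984) 125.

[13] P. Pearle and E. Squires, Phys. Rev. Lett. **73** (1994) 1.

[14] Q. Fu, Phys. Rev. A **56** (1997) 1806.

[15] S. Donadi et al., Nature Phys. **17** (2021) 74.

[16] A. G. Kofman and G. Kurizki, Nature **405** (2000) 546.

[17] R. Müller, arXiv:hep-th/9706016; D. A. T. Vanzella and G. E. A. Matsas, arXiv:gr-qc/0104030.

[18] JUNO Collaboration, arXiv:2609.37895; P. F. de Salas et al., JHEP **02** (2021) 071.

[19] P. Vogel and J. F. Beacom, Phys. Rev. D **60** (1999) 053003.

[20] S. L. Adler, A. Bassi and S. Donadi, J. Phys. A **46** (2013) 245304.

[21] Super-Kamiokande Collaboration, M. Harada et al., arXiv:2305.05135, Tables 1 and 2.

[22] A. Strumia and F. Vissani, Phys. Lett. B **564** (2003) 42.

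[23] SAGE Collaboration, Phys. Rev. C **80** (2009) 015807, arXiv:0901.2200.

[24] G. J. Milburn, Phys. Rev. A **44** (1991) 5401; R. Gambini, R. A. Porto and J. Pullin, Class. Quant. Grav. **21** (2004) L51.
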